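\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\Min}{\mathrm{Min}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{The Read-$k$ Hierarchy of Monotone Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A monotone Boolean circuit is a read-$k$ circuit if it produces each prime
implicant of its function with no variable repeated more than $k$ times.
Read-$1$ circuits model pure dynamic programming, and Jukna has shown that
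read-$2$ circuits can be exponentially smaller. We separate all levels of
this hierarchy: for every fixed $k$, an explicit function of $n$ variables
has a read-$(k+1)$ formula of linear size but needs read-$k$ circuits of size
$2^{\Omega(n)}$. This is the integer case of a hierarchy for tropical
$(\min,+)$ circuits: for every rational $r>1$ and every small $\eps>0$, an
explicit minimization problem can be approximated within the factor $r$ with
$O(n)$ gates, while the factor $r-\eps$ needs $2^{\Omega(n)}$ gates. The same
argument determines, up to $\eps$, the factor achievable by $(\min,+)$
circuits of a given size on each instance from a large class of
bounded-degree covering problems. Finally, we show that read-$1$ circuits can
be exponentially smaller than syntactically read-$k$ circuits.
\end{abstract}

\maketitle

\noindent{\footnotesize\textbf{Keywords:} monotone circuits, read-$k$
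circuits, tropical circuits, dynamic programming, lower bounds}

\section{Introduction}

Many dynamic programming algorithms use no operations other than $\min$ and
$+$ in their recursions. The algorithms of Bellman--Ford, Floyd--Warshall and
Held--Karp are of this kind. Such \emph{pure} algorithms are tropical
$(\min,+)$ circuits, and their limits have been studied since the work of
Jerrum and Snir~\cite{JS82}; see the book~\cite{J-book}.

Renaming $\min$ to OR and $+$ to AND turns a tropical circuit into a monotone
Boolean circuit. The main difference between the two models is the price of
repetition: $x\land x=x$, whereas $x+x=2x$. To measure how much a circuit
relies on repetition, Jukna~\cite{J-readk} introduced \emph{read-$k$
circuits}. These are monotone circuits whose formal expansion contains every
prime implicant with all exponents at most $k$. The other monomials of the
expansion are not restricted. If their exponents are also at most $k$, the
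circuit is \emph{syntactically} read-$k$.

The definitions are given in Section~\ref{sec:prelim}, but a small example
already shows the issue. The CNF $(y\lor x)(x\lor z)$ expands to
$xy+yz+x^2+xz$, so it produces the prime implicant $x$ only as $x^2$. Its
tropical version $\min\{y,x\}+\min\{x,z\}$ may therefore pay twice for $x$.
If we treat the two clauses \emph{together}, we get the read-$1$ circuit
$x\lor yz$ and the exact answer $\min\{x,y+z\}$. In a large CNF, we can
likewise split the clauses into small blocks, solve each block exactly, and
pay for a variable once in each block where it occurs. Can a circuit do
anything better?

For exact computation, much is known. Read-$1$ circuits have the same power
as $(\min,+)$ circuits solving $0/1$ minimization problems, and read-$2$
circuits can be exponentially smaller than read-$1$
circuits~\cite{J-readk}. Amarilli et al.~\cite{ACMS} have shown that
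treewidth governs the size of decomposable circuits for every monotone CNF of
bounded degree and clause size. Korhonen~\cite{Kor} has shown the same for
$(\max,+)$ circuits solving the independent set problem on bounded-degree
graphs. Approximating tropical circuits were first treated by Jukna and
Seiwert~\cite{JS20}. For \emph{maximization}, they showed that a slight
decrease of the approximation factor can make a problem hard. For
\emph{minimization}, they obtained lower bounds from monotone Boolean
complexity. Those bounds hold for all finite factors at once, and so do not
tell one factor from another.

It was left open in~\cite{J-readk} what happens above the first level: does
the power of read-$k$ circuits keep growing with $k$? For syntactically
read-$k$ \emph{branching programs}, a hierarchy was proved by
Thathachar~\cite{Tha}. That result does not apply here, because circuits can
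combine subcomputations in a tree-like manner, and because the restriction on
read-$k$ circuits is not syntactic.

We prove the following.
\begin{enumerate}
\item For every $k\geq1$, an explicit function of $n$ variables has a
read-$(k+1)$ formula of size at most $(k+1)n$, but its read-$k$ circuits have
size at least $2^{n/(k+1)^c}$, where $c$ is an absolute constant
(Theorem~\ref{thm:readk} in Section~\ref{sec:gaps}).

\item For every rational $r>1$, lowering the approximation factor from $r$ to
$r-\eps$ can raise the size of $(\min,+)$ circuits from $O(n)$ to
$2^{\Omega(n)}$ (Theorem~\ref{thm:factor} in Section~\ref{sec:gaps}).

\item For every bounded-degree covering problem satisfying a mild local
condition, splitting the clauses into blocks is essentially optimal among all
$(\min,+)$ circuits (Theorem~\ref{thm:char} in Section~\ref{sec:bounds}). For
example, on $\Delta$-regular graphs of logarithmic girth with even
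$\Delta\geq4$, the threshold factor for vertex cover is $\Delta/2$.

\item For every fixed $k$, an explicit function has a read-$1$ formula of
linear size, but its syntactically read-$k$ circuits have size
$2^{\Omega(n)}$ (Theorem~\ref{thm:synt} in Section~\ref{sec:synt}).
\end{enumerate}
After fixing the notation in Section~\ref{sec:prelim}, we show in
Section~\ref{sec:partitions} how to extract a partition of clauses from a
circuit. This is the main step, and results 1--3 are derived from it in
Sections~\ref{sec:bounds} and~\ref{sec:gaps}. Section~\ref{sec:synt} contains
result~4, and Section~\ref{sec:final} lists some questions.

\section{Preliminaries}\label{sec:prelim}

A \emph{monotone circuit} has fanin-two OR and AND gates, and its inputs are
variables and the constant $1$. A \emph{$(\min,+)$ circuit} has fanin-two
$\min$ and $+$ gates, and its inputs are variables and nonnegative real
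constants. The \emph{size} of a circuit is its number of gates. We always
assume that the size $S$ is at least $2$ and that unused inputs are deleted,
so the circuit has at most $3S$ nodes.

We use Hoeffding's inequality~\cite{Hoe} in the following form. A sum of $N$
independent random variables with values in $[0,h]$ exceeds its mean by at
least $\theta$ with probability at most $\exp(-2\theta^2/(Nh^2))$. The same
bound holds for the lower tail.

\subsection{Parse trees}
A \emph{parse tree} of a circuit is obtained by unfolding the circuit from
its output gate. We keep \emph{both} predecessors of every AND gate (or $+$
gate), and \emph{one} predecessor of every OR gate (or $\min$ gate).
Different copies of the same gate may make different choices. Each node of
the tree is labeled by the circuit node of which it is a copy.

A monotone circuit accepts an input iff all leaves of some parse tree have
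value $1$. Hence the variables of any parse tree form an implicant of the
computed function, and every prime implicant is the set of variables of some
parse tree. The value of a $(\min,+)$ circuit is the minimum, over all parse
trees, of the sum of the values at the leaves.

\begin{dfn}[\cite{J-readk}]
A monotone circuit computing $f$ is a \emph{read-$k$ circuit} if every prime
implicant of $f$ is the set of variables of a parse tree in which no variable
labels more than $k$ leaves. It is \emph{syntactically read-$k$} if no
variable labels more than $k$ leaves of any parse tree. The minimum sizes of
such circuits for $f$ are denoted by $B_k(f)$ and $B_k^*(f)$, respectively.
\end{dfn}

\subsection{Covering problems}
Let $f$ be a monotone CNF in which the variables $x_1,\ldots,x_n$ occur. We
identify variables with their indices, and clauses with nonempty sets of
variables. A \emph{hitting set} is a set of variables meeting every clause.
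The \emph{covering problem} of $f$ is to compute, for given nonnegative
weights $x_1,\ldots,x_n$, the number
\[
\opt(x)=\min\Big\{\sum_{i\in A}x_i\colon \text{$A$ is a hitting set}\Big\}.
\]
A $(\min,+)$ circuit $F$ \emph{approximates $f$ within the factor $r\geq1$}
if $\opt(x)\leq F(x)\leq r\cdot\opt(x)$ for all such $x$. Let $\Min_r(f)$ be
the minimum size of such a circuit. The next two facts are standard;
see~\cite{JS20,J-readk}.

\begin{prop}\label{prop:basic}
Let $f$ be a monotone CNF.
\begin{enumerate}
\item[(i)] $B_k(f)\geq\Min_k(f)$.
\item[(ii)] If $F$ approximates $f$ within some factor, then every parse tree
of $F$ has a leaf in every clause of $f$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) In a read-$k$ circuit, replace OR, AND and $1$ by $\min$, $+$ and $0$.
The variables of each parse tree form a hitting set, so the value of the new
circuit is at least $\opt(x)$. Some optimal hitting set is a prime implicant,
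and one of its parse trees has value at most $k\cdot\opt(x)$.

(ii) Give weight $H$ to the variables of a clause, and weight $0$ to the
rest. Then $\opt(x)\geq H$. A parse tree avoiding this clause has a value
independent of $H$, which contradicts $F(x)\geq\opt(x)$ when $H$ is large.
\end{proof}

A CNF has \emph{degree at most $d$}, where $d\geq2$, if every clause has at
most $d$ variables and every variable lies in at most $d$ clauses. Two
distinct variables are \emph{neighbors} if they lie in a common clause.
Distances between variables are measured in this neighborhood graph.

\begin{dfn}
A monotone CNF is \emph{isolating} if there is no variable $i$ and no clause
$C$ such that $C$ consists entirely of neighbors of $i$.
\end{dfn}

In other words, the CNF stays satisfiable when all neighbors of any one
variable are set to~$0$.

\begin{ex}\label{ex:isolating}
A CNF is isolating if each clause has a \emph{private} variable, one lying in
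no other clause. This is the set cover problem in which all singletons are
available. The CNF $\bigwedge_{uv\in E}(x_u\lor x_v)$ of the vertex cover
problem is isolating iff the graph has no triangles.
\end{ex}

\subsection{Partitions of clauses}
An \emph{$s$-partition} of a set of clauses is a partition $\pi$ of this set
into blocks of at most $s$ clauses each. The \emph{load} $\pi(i)$ of a
variable $i$ is the number of blocks in which $i$ occurs. We define
\[
\rho_s(f):=\min_{\mu}\ \max_{i}\ \Ex_{\pi\sim\mu}\,\pi(i)\,,
\]
where $\mu$ ranges over the probability distributions on $s$-partitions of
the clauses of $f$. By the minimax theorem,
\begin{equation}\label{eq:minimax}
\rho_s(f)=\max_w\ \min_{\pi}\ \sum_i w_i\,\pi(i)\,,
\end{equation}
where $w$ ranges over nonnegative vectors with sum $1$, and $\pi$ over
$s$-partitions. Trying several partitions and keeping the best answer is the
shifting technique of Baker~\cite{Bak}. The parameter $\rho_s$ is a relative
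of Dvo\v{r}\'ak's fractional fragility~\cite{Dvo}.

\section{Circuits and partitions}\label{sec:partitions}

A circuit need not process the clauses in any fixed order. We will see,
however, that a few gates of a parse tree already determine which part of the
tree is responsible for which clause. Cutting a monotone computation into two
balanced parts goes back to Hyafil~\cite{Hya} and Valiant~\cite{Val}. Cutting
it into many parts, and counting the possible cuts, is the method of Borodin,
Razborov and Smolensky~\cite{BRS} and Okol'nishnikova~\cite{Oko} for
branching programs.

\subsection{Skeletons and guards}
A \emph{cut} of a parse tree is a set of its nodes containing the root. The
\emph{piece} of a cut node $u$ consists of the nodes whose nearest cut
ancestor is $u$, where a node counts as its own ancestor. The cut nodes lying
immediately below this piece are its \emph{holes}. By a leaf of a piece we
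always mean a leaf of the parse tree belonging to the piece, and not a hole.
The \emph{type} of a piece consists of the label of its root and the
left-to-right list of the labels of its holes.

The \emph{skeleton} of a cut is the ordered labeled tree on the cut nodes in
which the children of a node are the holes of its piece. So the skeleton
determines the type of the piece at each of its nodes. The important point is
that pieces are interchangeable. Take, for every node of a skeleton, any
piece of the right type, from any cut of any parse tree of the circuit. These
pieces can be glued along the skeleton, and the result is again a parse tree.

\begin{lem}\label{lem:cut}
Consider a circuit of size $S$.
\begin{enumerate}
\item[(i)] Let $J$ be a set of variables and $t\geq1$ an integer. A parse
tree with at most $\ell$ leaves in $J$ has a cut with at most $\ell/t+1$
pieces, each having fewer than $2t$ leaves in $J$.
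\item[(ii)] For $T\geq1$, there are at most $(24S)^T$ skeletons with at most
$T$ nodes.
\item[(iii)] For each node $j$ of a skeleton, let $\PP_j$ be a nonempty
family of pieces of the type of $j$. Let $C$ be a set of variables such that
every tree glued from these pieces has a leaf in $C$. Then there is a node
$j$ such that every piece in $\PP_j$ has a leaf in $C$.
\end{enumerate}
\end{lem}

We call a node $j$ as in (iii) a \emph{guard} of $C$.

\begin{proof}
(i) Go from the leaves to the root. Put a node into the cut as soon as its
subtree has at least $t$ leaves in $J$ that are not yet cut off. Finally, add
the root. A node has at most two children, so each piece has fewer than $2t$
leaves in $J$. Each piece, except possibly that of the root, has at least $t$
of them.

(ii) There are at most $4^h$ ordered trees with $h$ nodes, and each has at
most $(3S)^h$ labelings. Now sum over $h\leq T$.

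(iii) Otherwise, choose in each $\PP_j$ a piece avoiding $C$, and glue these
pieces.
\end{proof}

\subsection{Extracting a partition}
For a set $I$ of variables, let $\CC(I)$ be the set of clauses meeting $I$.
Given weights $w_i$, we write $w(A)=\sum_{i\in A}w_i$.

\begin{lem}[Main lemma]\label{lem:main}
Let $f$ be an isolating CNF of degree at most $d$, and suppose that a
$(\min,+)$ circuit $F$ of size $S$ approximates $f$ within the factor $r$.
Let $0<\eps\leq1$, and let $I$ be a set of variables with weights
$1\leq w_i\leq\Lambda$. Then $\CC(I)$ has an $s$-partition $\pi$ with
\[
\sum_{i\in I}w_i\,\pi(i)\leq(r+\eps)\,w(I)
\qquad\text{and}\qquad
s=O\big(d^{23}\Lambda^3\eps^{-5}\log S\big),
\]
where the implied constant is absolute.
\end{lem}

The plan is as follows. Each skeleton defines a partition, by grouping the
clauses according to their guards. We hide a sparse random set $M$ of
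variables in the input, so that the circuit must pay $\pi(i)$ times for every
$i\in M$. There are too few skeletons for any of these partitions to be
tailored to $M$. So the loads on $M$ are typical of the loads on $I$.

\begin{proof}
Loads never exceed $d$. Hence we may assume that $r\leq d$, for otherwise the
partition into singletons works. Let $N=|I|$ and $W=w(I)$, so that
$N\leq W\leq\Lambda N$. Set
\[
\eta=\frac{\eps}{4d},\qquad
p=\frac{\eta}{4d^6},\qquad
\kappa=\frac{2\eta^2p^2}{d^2\Lambda^2},\qquad
L=\ln(96S),\qquad
t=\Big\lceil\frac{4d^3\Lambda L}{\eta\kappa}\Big\rceil ,
\]
and $s=2dt$. This $s$ has the claimed order. If $N<t$, then $\CC(I)$ has
fewer than $dt$ clauses, and a single block works. So assume $N\geq t$, and
set
\[
\ell=2d^3\Lambda N/\eta,\qquad T=\ell/t+1 .
\]
The choice of $t$ gives $L\ell/t\leq\kappa N/2$ and
$L\leq\kappa t/2\leq\kappa N/2$. Therefore
\begin{equation}\label{eq:few}
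4\,(24S)^T\leq e^{LT}\leq e^{\kappa N}.
\end{equation}

\smallskip\noindent\emph{Step 1: the partitions.}
Let $\sigma$ be a skeleton of $F$. Apply Lemma~\ref{lem:cut}(iii) with
$\PP_j$ being the family of \emph{all} pieces of the type of $j$. By
Proposition~\ref{prop:basic}(ii), every clause has a guard. Assign each
clause of $\CC(I)$ to its first guard in preorder, and let $\pi_\sigma$ be
the resulting partition of $\CC(I)$. It depends only on $\sigma$.

\smallskip\noindent\emph{Step 2: the hidden set.}
Put each $i\in I$ into a random set $R$ independently with probability $p$.
Let $M$ consist of those $i\in R$ that have no other member of $R$ within
distance $3$. We claim that, with positive probability,
\begin{gather}
w(R)\leq(1+\eta)pW,\qquad w(R\setminus M)\leq\eta pW,\label{eq:R}\\
\sum_{i\in R}w_i\pi_\sigma(i)\geq p\sum_{i\in I}w_i\pi_\sigma(i)-\eta pW
\quad\text{for all $\sigma$ with at most $T$ nodes.}\label{eq:sample}
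\end{gather}
Indeed, at most $d^6$ variables lie within distance $3$ of a given one. So
the mean of $w(R\setminus M)$ is at most $d^6p^2W=\eta pW/4$, and the second
inequality in \eqref{eq:R} fails with probability at most $1/4$. Each of the
other inequalities concerns a sum of $N$ independent variables with values in
$[0,d\Lambda]$. By Hoeffding's inequality, it fails with probability at most
$e^{-\kappa N}$. There are at most $2(24S)^T$ of these inequalities, so by
\eqref{eq:few} the probability that one of them fails is at most $1/2$. Fix
sets $R$ and $M$ satisfying \eqref{eq:R} and \eqref{eq:sample}.

\smallskip\noindent\emph{Step 3: the input.}
Let $J$ be the set of variables occurring in the clauses of $\CC(I)$. Then
$|J|\leq d^2N$. With $\delta=\eta p/d^2$ and $H=2dpW+1$, define
\[
x_i=\begin{cases}
w_i & \text{if $i\in M$,}\\
H & \text{if $i$ is a neighbor of a member of $M$,}\\
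\delta & \text{for all other $i\in J$,}\\
0 & \text{if $i\notin J$.}
\end{cases}
\]
Call the variables in the second case \emph{forbidden}. Distinct members of
$M$ are at distance at least $4$, so a clause can contain neighbors of at
most one member of $M$. Since $f$ is isolating, every clause has a variable
that is not forbidden. The variables that are not forbidden thus form a
hitting set, and
\[
\opt(x)\leq w(M)+\delta|J|\leq(1+2\eta)pW .
\]
Fix a parse tree of minimum value on $x$. Its value is
\begin{equation}\label{eq:value}
F(x)\leq r(1+2\eta)pW\leq2dpW<H .
\end{equation}
So the tree has no forbidden leaves. Each of its leaves in $J$ has value at
least $\delta$, so there are at most $2dpW/\delta\leq\ell$ such leaves. Cut
the tree according to Lemma~\ref{lem:cut}(i). The skeleton $\sigma$ of this
cut has at most $T$ nodes. Let $\pi=\pi_\sigma$.

\smallskip\noindent\emph{Step 4: the blocks and the loads.}
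Every clause assigned to a node $j$ contains a leaf of the $j$th piece of our
tree, and this leaf is in $J$. The piece has fewer than $2t$ leaves in $J$,
and each lies in at most $d$ clauses. Hence $\pi$ is an $s$-partition.

Now let $i\in M$, and let $C$ be a clause containing $i$. The piece to which
$C$ is assigned has a leaf in $C$. All variables of $C$ other than $i$ are
forbidden, so this leaf is $i$. Consequently, $i$ occurs in at least $\pi(i)$
different pieces, and $\sum_{i\in M}w_i\pi(i)\leq F(x)$. Together with
\eqref{eq:R}--\eqref{eq:value}, this yields
\begin{align*}
p\sum_{i\in I}w_i\pi(i)
&\leq\sum_{i\in M}w_i\pi(i)+d\cdot w(R\setminus M)+\eta pW\\
&\leq\big(r+(2r+d+1)\eta\big)pW\leq(r+4d\eta)pW=(r+\eps)pW.\qedhere
\end{align*}
\end{proof}

\section{Complexity bounds}\label{sec:bounds}

We can now describe the approximating power of $(\min,+)$ circuits on each
isolating CNF of bounded degree. Up to $\eps$ in the factor, and up to a
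polynomial in the size, circuits of size $S$ achieve the same factor as
partitions into blocks of $\log S$ clauses.

\begin{thm}\label{thm:char}
Let $f$ be a monotone CNF of $n$ variables and of degree at most $d$.
\begin{enumerate}
\item[(i)] If $r\geq\rho_s(f)$, then $\Min_r(f)=O(d^2n^22^s)$.
\item[(ii)] For every $0<\eps\leq1$, there is a constant $c=c(d,\eps)>0$ with
the following property. If $f$ is isolating and $1\leq r<\rho_s(f)-\eps$,
then $\Min_r(f)\geq2^{cs}$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) For a set $U$ of clauses, let $\opt_U(x)$ be the minimum weight of a set
of variables meeting all clauses in $U$. Then $\opt_\emptyset=0$, and for any
clause $C\in U$,
\[
\opt_U(x)=\min_{i\in C}\big(x_i+\opt_{U_i}(x)\big),
\]
where $U_i$ consists of the clauses of $U$ not containing $i$. So, for a
block $B$ of at most $s$ clauses, $\opt_B$ can be computed with $O(d2^s)$
gates. For an $s$-partition $\pi$, let $F_\pi=\sum_{B\in\pi}\opt_B$. There
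are at most $dn$ clauses, so $F_\pi$ has size $O(d^2n2^s)$.

The solutions for the blocks together form a hitting set, so
$F_\pi(x)\geq\opt(x)$. If $A$ is an optimal hitting set, then every block can
use the members of $A$ occurring in it, so
$F_\pi(x)\leq\sum_{i\in A}\pi(i)x_i$. Hence, if all expected loads under a
distribution $\mu$ are at most $r$, then the minimum of $F_\pi$ over the
support of $\mu$ approximates $f$ within the factor $r$. By Carath\'eodory's
theorem, a support of $n+1$ partitions is enough.

(ii) Let a circuit of size $S$ approximate $f$ within the factor $r$. We show
that $\rho_{s'}(f)\leq r+\eps$ for some $s'=O_{d,\eps}(\log S)$. This forces
$s'>s$, and the claim follows. By \eqref{eq:minimax}, it suffices to find,
for any nonnegative weights $w_i$ with sum $1$, an $s'$-partition $\pi$ with
$\sum_iw_i\pi(i)\leq r+\eps$. The only obstacle to applying
Lemma~\ref{lem:main} is that these weights may differ greatly.

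Let $\Lambda=4d^3/\eps$ and $q=\lceil4d/\eps\rceil$. Ignore the variables of
weight $0$, and call $\lfloor\log_\Lambda w_i\rfloor$ the \emph{level} of
$i$. Some residue class of levels modulo $q$ carries weight at most $1/q$;
discard its variables. The remaining levels form \emph{bands} of $q-1$
consecutive levels. Weights in the same band differ by a factor of at most
$\Lambda^q$, and weights in different bands differ by a factor of at least
$\Lambda$. Next, discard every variable that has a neighbor in a higher band.
A variable has at most $d^2$ neighbors, so this step discards weight at most
$d^2/\Lambda$.

Let $I_1,I_2,\ldots$ be the sets of surviving variables in the bands. The
sets $\CC(I_1),\CC(I_2),\ldots$ are pairwise disjoint. Apply
Lemma~\ref{lem:main}, with $\eps/2$ in place of $\eps$, to each $I_j$ after
rescaling its weights into $[1,\Lambda^q]$. Take all the resulting blocks,
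and make each remaining clause a block of its own. Discarded variables have
load at most $d$, so this partition satisfies
\[
\sum_iw_i\pi(i)\leq r+\frac{\eps}{2}+d\Big(\frac1q+\frac{d^2}{\Lambda}\Big)
\leq r+\eps .\qedhere
\]
\end{proof}

As an illustration, take the weighted vertex cover problem. Linear
programming approximates it within the factor $2$ on every graph. Pure
dynamic programming cannot match this.

\begin{cor}\label{cor:vc}
Fix an even $\Delta\geq4$ and $0<\eps\leq1$. Let $f$ be the vertex cover CNF
of a $\Delta$-regular graph with $n$ vertices and girth $g\geq4$. Then
\[
\Min_{\Delta/2+\eps}(f)=O(n^2)
\qquad\text{and}\qquad
\log\Min_{\Delta/2-\eps}(f)=\Omega\big((1+2\eps/\Delta)^{g/2}\big).
\]
In particular, if $g=\Omega(\log n)$, then the factor $\Delta/2-\eps$
requires $2^{n^{\Omega(1)}}$ gates.
\end{cor}

\begin{proof}
Here clauses are edges. By Petersen's theorem, the edge set $E$ splits into
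$\Delta/2$ spanning $2$-regular subgraphs. Let $h=\lceil\Delta/\eps\rceil$.
Keep each of their cycles of length at most $2h$ as a block. Split each
longer cycle into paths with between $h$ and $2h$ edges, and rotate this
splitting at random. A vertex is a splitting point of a given cycle with
probability at most $1/h$. So
$\rho_{2h}(f)\leq(\Delta/2)(1+1/h)\leq\Delta/2+\eps$, and
Theorem~\ref{thm:char}(i) gives the upper bound.

Now take a circuit of size $S$ with the factor $\Delta/2-\eps$. Apply
Lemma~\ref{lem:main} to all vertices, with unit weights and with $\eps/2$ in
place of $\eps$. We get a partition of $E$ into blocks of size $O(\log S)$
whose loads sum to at most $(1-\eps/\Delta)|E|$. This sum is also the sum,
over all blocks, of the number of vertices covered by the block. So some
block is a graph of average degree at least $2+2\eps/\Delta$. By the Moore
bound of Alon, Hoory and Linial~\cite{AHL}, a graph of average degree
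$\bar d\geq2$ and girth at least $g$ has at least
$(\bar d-1)^{\lfloor(g-1)/2\rfloor}$ vertices. Our block has only
$O(\log S)$ vertices, and the lower bound follows.
\end{proof}

\section{Complexity gaps}\label{sec:gaps}

To obtain hierarchies, we need CNFs for which blocks of linear size are
hardly better than blocks of constant size. We build them from expanders.

\subsection{Points and lines}
\begin{lem}\label{lem:lines}
Let $K\geq2$ and $0<\eps\leq1$. There is an integer $D$ with
$K<D\leq(K/\eps)^{O(1)}$ such that, for every perfect square $m$, one can
explicitly construct disjoint sets $V_0,\ldots,V_{K-1}$ of $m$ \emph{points}
each, and a list of $mD^2$ \emph{lines}, with the following properties.
\begin{enumerate}
\item[(i)] Each line consists of one point from each $V_j$, and each point
lies on $D^2$ lines.
\item[(ii)] Take any family of sets of at most $s$ points each, in which
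every point belongs to at most $q$ sets. Then the fraction of lines having
two points in a common set is at most
\[
\frac{qK^2}{2}\Big(\frac sm+\frac{\eps}{2K^3}\Big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
For every square $m$, the Margulis--Gabber--Galil graph is an explicit
$8$-regular multigraph on $m$ vertices whose nontrivial eigenvalues have
absolute value at most $5\sqrt2<8$; see \cite{GG} and
\cite[Theorem~8.2]{HLW}. Take the least $u$ for which $D=8^u$ exceeds $K$ and
$\lambda=(5\sqrt2/8)^u$ satisfies $\lambda^2\leq\eps/(2K^3)$. Then
$D\leq(K/\eps)^{O(1)}$. The $u$th power of the graph is $D$-regular, and its
normalized nontrivial eigenvalues have absolute value at most $\lambda$.
Index the $D$ neighbors $\Gamma(v,\gamma)$ of each vertex $v$ in this power,
with multiplicity, by the elements $\gamma$ of the field $\mathbb{F}_D$.

Let each $V_j$ be a copy of the vertex set, and fix distinct
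$c_0,\ldots,c_{K-1}\in\mathbb{F}_D$. For each vertex $v$ and all
$\alpha,\beta\in\mathbb{F}_D$, take the line whose point in $V_j$ is
$\Gamma(v,\alpha+\beta c_j)$. Property (i) follows from regularity.

For a random line and $j\neq j'$, the elements $\alpha+\beta c_j$ and
$\alpha+\beta c_{j'}$ are uniform and independent. So the points of the line
in $V_j$ and $V_{j'}$ are distributed as the ends of a random walk of length
two. Let $B$ be a set from the family, and put $b_j=|B\cap V_j|/m$. By the
expander mixing lemma, both points lie in $B$ with probability at most
\[
b_jb_{j'}+\lambda^2\sqrt{b_jb_{j'}}\leq
\frac sm\,b_j+\lambda^2\,\frac{b_j+b_{j'}}{2}.
\]
For each $j$, the numbers $b_j$ sum to at most $q$ over the family. Summing
over all $B$ and all pairs $j<j'$ gives (ii).
\end{proof}

\subsection{The hierarchy of approximation factors}
Write a rational number $r>1$ as $r=1+a/b$ with positive integers $a$ and
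$b$. Let $0<\eps\leq\min\{1,r-1\}$, and take the points and lines of
Lemma~\ref{lem:lines} with $K=a+1$. We define a CNF $f_{r,\eps}$ as follows.
Every line $e$ has $b$ \emph{main variables} $y_{e,1},\ldots,y_{e,b}$. There
are two kinds of clauses, and each clause has its own private variable $z$:
\begin{align*}
\text{\emph{point clauses}:}&\quad
z_v\lor\bigvee_{e\ni v}y_{e,\tau(j)}
&&\text{for $v\in V_j$, where $\tau(j)=\max\{1,\lceil jb/a\rceil\}$;}\\
\text{\emph{link clauses}:}&\quad
z_{e,h}\lor y_{e,h}\lor y_{e,h+1}
&&\text{for every line $e$ and $1\leq h<b$.}
\end{align*}
Thus each line is a chain of $b$ variables along which its $a+1$ points are
evenly spaced. The CNF has degree at most $d=D^2+1$ and has $n\leq3bD^2m$
variables. It is isolating by Example~\ref{ex:isolating}.

\begin{thm}\label{thm:factor}
For fixed $r$ and $\eps$, the CNF $f=f_{r,\eps}$ satisfies
\[
\Min_r(f)=O(n)\qquad\text{and}\qquad\Min_{r-\eps}(f)=2^{\Omega(n)}.
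\]
More precisely, $\log_2\Min_{r-\eps}(f)\geq(\eps/K)^c\,n/b$ for an absolute
constant $c$.
\end{thm}

\begin{proof}
For the upper bound, we define a partition $\pi_\omega$ for each
$\omega\in\{0,\ldots,b-1\}$. It has one block for each point, and this block
contains the clause of the point. The $h$th link clause of a line $e$ joins
the block of the point of $e$ in $V_{j(h)}$, where
\[
j(h)=\lfloor(ha+\omega)/b\rfloor .
\]
Note that $0\leq j(h)\leq a$ for $0\leq h\leq b$. Each block has at most
$bD^2$ clauses.

Consider a variable $y_{e,h}$. If it occurs in the clause of a point in
$V_j$, then $(h-1)a\leq jb\leq ha$, and hence $j(h-1)\leq j\leq j(h)$. The
only link clauses that can contain it are the links $h-1$ and $h$ of $e$. So
its load is at most $1+j(h)-j(h-1)$. The average of $j(h)$ over $\omega$ is
exactly $ha/b$. Therefore the average load of $y_{e,h}$ is at most
$1+a/b=r$. Private variables have load $1$. As in the proof of
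Theorem~\ref{thm:char}(i), the minimum of the $b$ circuits $F_{\pi_\omega}$
approximates $f$ within the factor $r$. It has size $O(n)$.

For the lower bound, let a circuit of size $S$ approximate $f$ within the
factor $r-\eps$. Apply Lemma~\ref{lem:main} to the set of main variables,
with unit weights and with $\eps/2$ in place of $\eps$. We obtain an
$s$-partition $\pi$ of all clauses, with $s\leq(K/\eps)^{O(1)}\log S$, in
which the average load of a main variable is at most $r-\eps/2$.

Call a line \emph{rainbow} if its $a+1$ point clauses lie in different
blocks. Any two consecutive variables of a line $e$ occur in a common block,
namely that of their link clause. So the variables of $e$ together occur in
at most $1+\sum_h(\pi(y_{e,h})-1)$ blocks. For a rainbow line, this gives
\[
\sum_{h=1}^b\pi(y_{e,h})\geq b+a .
\]
Let $\varphi$ be the fraction of lines that are not rainbow. The average load
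of a main variable is then at least $1+(1-\varphi)a/b\geq r-K\varphi$, and so
$K\varphi\geq\eps/2$. On the other hand, Lemma~\ref{lem:lines}(ii) with $q=1$
gives
\[
K\varphi\leq\frac{K^3s}{2m}+\frac{\eps}{4}.
\]
Hence $s\geq\eps m/(2K^3)$. Since $m\geq n/(3bD^2)$ and $K/\eps\geq2$, the
claimed bound on $\log S$ follows.
\end{proof}

\subsection{The read-$k$ hierarchy}
For $a=k$, $b=1$ and $\eps=1$, there are no link clauses, and our CNF takes
the simple form
\[
f_k=\bigwedge_{v}\Big(z_v\lor\bigvee_{e\ni v}y_e\Big).
\]
It says that every point is either chosen itself or lies on a chosen line.

\begin{thm}\label{thm:readk}
There is an absolute constant $c$ such that, for every $k\geq1$, the function
$f_k$ of $n$ variables satisfies
\[
B_{k+1}(f_k)\leq B^*_{k+1}(f_k)\leq(k+1)n
\qquad\text{and}\qquad
B_k(f_k)\geq2^{\,n/(k+1)^c}.
\]
\end{thm}

\begin{proof}
Each line has $k+1$ points. So the CNF itself is a formula in which every
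variable occurs at most $k+1$ times. The lower bound follows from
Proposition~\ref{prop:basic}(i) and Theorem~\ref{thm:factor}, because
$r-\eps=k$ and $K=k+1$.
\end{proof}

\begin{rem}
The gap stays exponential when $k$ grows as a small power of $n$. Note also
that the dual of $f_k$ is a DNF with at most $(k+1)n$ literals, and this DNF
is a read-$1$ circuit. So, for every fixed $k$, passing to the dual function
can turn linear read-$1$ complexity into exponential read-$k$ complexity.
\end{rem}

\begin{rem}
Negated inputs do not help as long as the circuit is hazard-free, that is,
outputs the correct stable value in Kleene's ternary logic whenever the
stable inputs determine this value. By \cite[Theorem~1]{J-hazard}, replacing
all negated inputs by $1$ in such a circuit for a monotone function leaves
the function unchanged. Hence the lower bound of Theorem~\ref{thm:readk} also
holds for hazard-free DeMorgan circuits, with only the unnegated leaves of
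parse trees taken into account.
\end{rem}

\section{Semantic and syntactic restrictions}\label{sec:synt}

A read-$k$ circuit may produce high powers in monomials that are absorbed by
shorter ones. We now show that no constant number of additional readings can
replace this freedom.

Take the points and lines of Lemma~\ref{lem:lines} with $K=k+1$ and $\eps=1$.
Besides the variables $z_v$ and $y_e$, introduce a variable $u_{v,e}$ for
every \emph{incidence} $(v,e)$ of a point $v$ and a line $e\ni v$. Define
\begin{equation}\label{eq:g}
g_k=\bigwedge_v\Big(z_v\lor\bigvee_{e\ni v}y_e\,u_{v,e}\Big)\ \lor\
\bigvee_e\ \bigvee_{\substack{v,v'\in e\\ v\neq v'}}u_{v,e}\,u_{v',e}\,.
\end{equation}
The number $n$ of variables lies between $KD^2m$ and $(K+2)D^2m$.

\begin{thm}\label{thm:synt}
There is an absolute constant $c$ such that, for every $k\geq1$,
\[
B_1(g_k)=O(kn)\qquad\text{and}\qquad B_k^*(g_k)\geq2^{\,n/(k+1)^c}.
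\]
\end{thm}

\begin{proof}
The formula \eqref{eq:g} has size $O(kn)$. Suppose that one of its parse
trees repeats a variable. This variable is some $y_e$, and the tree also
contains $u_{v,e}$ and $u_{v',e}$ for two points $v\neq v'$. These two
variables already form an implicant, so the variables of the tree do not form
a prime implicant. Hence the formula is read-$1$.

For the lower bound, let $F$ be a syntactically read-$k$ circuit of size $S$
for $g_k$. We may assume that $m\geq32K^6$, since otherwise the bound is
trivial for large $c$. Set
\[
s=\frac{m}{2K^3},\qquad t=\Big\lfloor\frac{m}{32K^6}\Big\rfloor,\qquad
T=64K^8+1 .
\]
Since $D\leq K^{O(1)}$, it is enough to prove that
\begin{equation}\label{eq:goal}
(24S)^T\geq\exp\Big(\frac{m}{8K(D^2+1)}\Big).
\end{equation}
Suppose that \eqref{eq:goal} fails. Below we consider only skeletons with at
most $T$ nodes.

\smallskip\noindent\emph{Step 1: unserved incidences.}
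Fix a skeleton $\sigma$. For its node $j$, let $Z_j$ be the set of points $v$
such that $z_v$ occurs in some piece of the type of $j$. Define the set $Y_j$
of lines in the same way, using the variables $y_e$. Pieces can be glued
freely and $F$ is syntactically read-$k$. So each point lies in at most $k$
of the sets $Z_j$, and each line in at most $k$ of the sets $Y_j$.

Call $j$ \emph{small} if $|Z_j|\leq s$, and \emph{large} otherwise. There are
at most $kKm/s\leq2K^5$ large nodes. An incidence $(v,e)$ is \emph{served} by
$\sigma$ if $v\in Z_j$ and $e\in Y_j$ for some small node $j$. By
Lemma~\ref{lem:lines}(ii) with $q=k$, at least half of the lines have no two
points in the set $Z_j$ of a small node. Serving all $k+1$ incidences of such
a line would put it into $k+1$ sets $Y_j$. So at least half of the lines have
an unserved incidence.

\smallskip\noindent\emph{Step 2: choosing heads.}
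Choose for each line $e$, uniformly and independently, one of its points as
its \emph{head} $o(e)$. For a fixed skeleton, the expected number of lines
$e$ with $(o(e),e)$ unserved is at least $mD^2/(2K)$. By Hoeffding's
inequality, this number is below $mD^2/(4K)$ with probability at most
$\exp(-mD^2/(8K^2))$. Since \eqref{eq:goal} fails, Lemma~\ref{lem:cut}(ii)
lets us fix the heads so that this happens for no skeleton. A point lies on
$D^2$ lines. So, for every skeleton, at least $m/(4K)$ points $v$ are the
head of a line $e$ with $(v,e)$ unserved.

\smallskip\noindent\emph{Step 3: counting prime implicants.}
A \emph{test term} is obtained by choosing, for each point $v$, one of at
most $D^2+1$ \emph{options}: either $z_v$, or $y_eu_{v,e}$ for a line $e$
with head $v$. Each test term is a prime implicant of $g_k$. It contains
exactly one variable from each of the pairwise disjoint sets
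\[
C_v=\{z_v\}\cup\{y_e\colon o(e)=v\}.
\]
Let $J$ be the union of these sets. For each test term, fix a parse tree with
exactly its variables. This tree has at most $kKm$ leaves in $J$. Cut it by
Lemma~\ref{lem:cut}(i). Since $t\geq m/(64K^6)$, the skeleton has at most $T$
nodes.

Fix a skeleton $\sigma$ arising in this way. Let $\mathcal{A}$ be the set of
test terms with this skeleton, and let $\PP_j$ be the family of pieces that
their trees have at the node $j$. A tree glued from these pieces contains at
most one variable $u_{v,e}$ for each line $e$, namely that with $v=o(e)$. Its
variables form an implicant of $g_k$, so they must satisfy the first part of
\eqref{eq:g}. Hence the tree has a leaf in every $C_v$. By
Lemma~\ref{lem:cut}(iii), every $C_v$ has a guard $j(v)$. Since the sets
$C_v$ are disjoint, a node guards fewer than $2t$ of them. So $j(v)$ is large
for at most $4K^5t\leq m/(8K)$ points $v$.

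By Step~2, there remain at least $m/(8K)$ points $v$ such that $j(v)$ is
small and $(v,e)$ is unserved for some line $e$ with head $v$. Consider such
$v$ and $e$. If a term in $\mathcal{A}$ chooses $z_v$, then its piece at
$j(v)$ contains $z_v$, and so $v\in Z_{j(v)}$. If a term in $\mathcal{A}$
chooses $y_eu_{v,e}$, then similarly $e\in Y_{j(v)}$. As $(v,e)$ is unserved,
one of these two options is chosen by no term in $\mathcal{A}$. Therefore the
fraction of test terms lying in $\mathcal{A}$ is at most
\[
\Big(1-\frac1{D^2+1}\Big)^{m/(8K)}\leq\exp\Big(-\frac{m}{8K(D^2+1)}\Big).
\]
Every test term has one of at most $(24S)^T$ skeletons. So \eqref{eq:goal}
holds, a contradiction.
\end{proof}

\section{Final remarks}\label{sec:final}

By Theorems~\ref{thm:readk} and~\ref{thm:synt}, both gaps
$B_k(f)/B^*_{k+1}(f)$ and $B_k^*(f)/B_1(f)$ can be $2^{\Omega(n)}$ for every
fixed $k$. This is the largest possible order of the exponent, because the OR
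of all prime implicants is a syntactically read-$1$ circuit of size at most
$n2^n$. Our arguments leave the following questions open.
\begin{enumerate}
\item Theorem~\ref{thm:readk} gives nothing once $k$ exceeds a small power of
$n$, although a circuit of polynomial size can read a variable exponentially
many times. Can $B_k(f)/B_{k+1}(f)$ be super-polynomial when $k\geq n$?
\item Which parameter replaces $\rho_s(f)$ in Theorem~\ref{thm:char} when the
CNF is not isolating?
\item The block size in Lemma~\ref{lem:main} is polynomial in $d/\eps$ for
unit weights, but splitting arbitrary weights into bands loses an exponential
factor. Does Theorem~\ref{thm:char}(ii) hold with $c=(\eps/d)^{O(1)}$?
\end{enumerate}

\end{document}
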